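\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\uu}{\mathfrak{u}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Projective skew Specht modules]{Projective skew Specht modules\\
and minors of block Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The skew Specht modules that are projective in characteristic $p$ are
classified: each connected component of the diagram must be, up to
rotation, a $p$-core with an arbitrary partition removed.
The skew Schur functions that lie in the span of Schur's $Q$-functions
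are also classified, which gives the converse of a theorem of
Ardila--Serrano and DeWitt.
For $p\geq 11$ the ordinary character is shown not to detect projectivity.
Its place is taken by a minor of a generic block Toeplitz matrix.
\end{abstract}
\maketitle

\section{Introduction}

We determine the skew Young diagrams whose Specht modules are projective
in characteristic $p$, and those whose Schur functions are linear
combinations of Schur's $Q$-functions.

For an ordinary partition $\la$ both answers are classical (see \cite{jk,mac}).
The Specht module $S^\la$ is projective if and only if $\la$ is a $p$-core,
and $s_\la$ lies in the span of the $Q$-functions if and only if $\la$ is
a $2$-core, that is, a staircase.
The skew Specht modules $S^{\la/\mu}$ were studied by Farahat and Peel \cite{fp}
and by James and Peel \cite{jp}; they describe the restriction of $S^\la$
to Young subgroups.
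On the side of symmetric functions, Stanley conjectured that $s_{\la/\mu}$
is a non-negative combination of Schur's $P$-functions when $\la$ is a staircase.
This was proved by Ardila and Serrano \cite{as} and by DeWitt \cite{dew},
and a bijective proof is given in \cite{hmpsw}.
As far as we know, it has not been decided which other skew diagrams
have this property, nor which skew Specht modules are projective.

Our answers take the following form.
Say that a skew diagram $D$ is of \textit{$e$-core type} if each of its
connected components, after a rotation through $180^\circ$ if necessary,
is $\la/\mu$ with $\la$ an $e$-core.
Write the skew Schur function $s_D$ in the variables $t_1,t_2,\ldots$,
where $jt_j$ is the $j$-th power sum.
We prove (Theorems \ref{main} and \ref{mainQ}) that
\begin{align}
S^D\text{ is projective in characteristic }p
&\iff D\text{ is of $p$-core type},\label{intro1}\\
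s_D\text{ does not involve }t_2,t_4,t_6,\ldots
&\iff D\text{ is of $2$-core type}.\label{intro2}
\end{align}
The substance lies in the implications from left to right.

The classical argument does not extend to skew diagrams.
By the Murnaghan--Nakayama rule, $\partial s_D/\partial t_p$ is a signed sum
over the rim hooks of size $p$ removable from $D$.
For a partition the terms are linearly independent, but for a skew
diagram they can cancel.
In fact, for every prime $p\geq 11$ there is a connected diagram, not of
$p$-core type, whose character vanishes on all $p$-singular classes
(Example \ref{exotic}).

We therefore keep track of the residues of the nodes.
Residues and rim hooks are brought together by the Fock representation of
$A_{p-1}^{(1)}$ \cite{djkm}, whose connection with modular representations
is explained in \cite{llt}.
In this way $s_D$ is replaced by a minor of a block Toeplitz matrix.
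Such minors are the loop Schur functions of Lam and Pylyavskyy \cite{lp};
see \cite{ross} for their Murnaghan--Nakayama rule.
Projectivity makes the minor invariant under a central subgroup.
We then compute the effect of this subgroup in a second way, on the solutions
of the linear system attached to the minor.
It multiplies all runners of the abacus by one and the same series, and
a count of beads on two runners gives (\ref{intro1}).

Section \ref{diagram} encodes skew diagrams by pairs of sets, and
Section \ref{results} contains the statements.
In Section \ref{wedge} we pass from projectivity to the invariance of a minor.
Section \ref{generic} introduces the vectors attached to the minor, and
Section \ref{central} describes the action of the central subgroup on them.
The proofs are completed in Section \ref{proof}.

\section{Combinatorics of Skew Diagrams}\label{diagram}

\subsection{Skew diagram}
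Skew diagrams $D=\la/\mu$ are considered up to translation.
Connectedness refers to nodes sharing an edge.
We write $D^*$ for the rotation of $D$ through $180^\circ$ and $D'$ for the transpose.
A connected diagram with $\ell$ rows is always written as $\la/\mu$ with
$$
\la=(\la_1,\ldots,\la_\ell),\quad \mu=(\mu_1,\ldots,\mu_\ell),\quad
\la_i>\mu_i,\quad \mu_\ell=0 .
$$
Connectedness then means $\la_{i+1}>\mu_i$ for $i<\ell$.
By $[a,b]$ we denote an interval of integers.

\subsection{Connected pair}
Let $d\geq 1$. The \textit{height} of a pair $(R,N)$ of subsets of $[0,d]$ is
the function
$$
a(y)=\sharp(R\cap[0,y])+\sharp(N\cap[0,y])-(y+1)\quad(0\leq y\leq d).
$$

\begin{Def}
The pair $(R,N)$ is \emph{connected} if $a(y)\geq 1$ for $y<d$ and $a(d)=0$.
\end{Def}

For a connected pair we have $0\in R\cap N$ and $d\notin R\cup N$.
To a connected diagram $D=\la/\mu$ we attach $d=\la_1+\ell-1$ and
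$$
R=\{\mu_i+\ell-i\}_{1\leq i\leq \ell},\quad
C=\{\la_i+\ell-i\}_{1\leq i\leq \ell},\quad
N=[0,d]\setminus C.
$$
Then $a(y)$ is the number of nodes of $D$ of content $y+1-\ell$.
Hence $D\mapsto (R,N)$ is a bijection from connected diagrams to connected pairs.
If $r_1<\cdots<r_\ell$ and $c_1<\cdots<c_\ell$ are the elements of $R$ and $C$, then
\begin{equation}\label{overlap}
r_1=0,\quad c_\ell=d,\quad r_{i+1}\leq c_i\quad(i<\ell).
\end{equation}

For $S\subset[0,d]$ put $S^\vee=\{d-y\;|\;y\in[0,d]\setminus S\}$.
The diagram $D^*$ corresponds to $(N^\vee,R^\vee)$, and
$(D')^*$ corresponds to $(N,R)$.

\subsection{$e$-core type}
Let $e\geq 2$. A partition is an \textit{$e$-core} if no rim hook of size $e$
can be removed from it.
We call $S\subset[0,d]$ \textit{$e$-closed} if $y\in S$ and $y+e\leq d$ imply $y+e\in S$.
Clearly $S$ is $e$-closed if and only if $S^\vee$ is.

Removing a rim hook of size $e$ from $\la$ replaces an element $c\in C$ by $c-e\in N$.
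So $\la$ is an $e$-core if and only if $N$ is $e$-closed.
Likewise the outer partition of $D^*$ is an $e$-core if and only if $R$ is $e$-closed.
Since the first row or the first column of an $e$-core can be deleted to give
another $e$-core, the following agrees with the definition in the introduction.

\begin{Def}
A connected diagram is of \emph{$e$-core type} if $R$ or $N$ is $e$-closed.
A skew diagram is of $e$-core type if all its connected components are.
\end{Def}

\begin{exam}\label{running}
For $D=(5,3,1)/(1)$ we have $d=7$, $R=\{0,1,3\}$ and $N=\{0,2,3,5,6\}$.
The height takes the values $1,1,1,2,1,1,1,0$.
On an abacus with three runners the two sets are
$$
R:\ \begin{array}{ccc}
\boxed{0}&\boxed{1}&2\\
\boxed{3}&4&5\\
6&7&
\end{array}
\qquad\qquad
N:\ \begin{array}{ccc}
\boxed{0}&1&\boxed{2}\\
\boxed{3}&4&\boxed{5}\\
\boxed{6}&7&
\end{array}.
$$
Thus $N$ is $3$-closed, $R$ is not, and $D$ is of $3$-core type.
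\end{exam}

\section{Main Results}\label{results}

Let $D$ be a skew diagram with $n$ nodes.
The \textit{skew Specht module} $S^D$ is the $\Z\Sy_n$-module spanned by
the polytabloids of shape $D$, as in \cite[\S2.1]{kw}.

\begin{thm}\label{main}
Let $\Bbbk$ be a field of characteristic $p>0$.
The $\Bbbk\Sy_n$-module $\Bbbk\otimes S^D$ is projective if and only if
$D$ is of $p$-core type.
\end{thm}

Put $\sum_{j}h_jz^j=\exp\bigl(\sum_{j\geq1}t_jz^j\bigr)$, with $h_j=0$ for $j<0$.
For connected $D$ the Jacobi--Trudi formula reads
$$
s_D=\det(h_{c-r})_{c\in C,\,r\in R},
$$
and in general $s_D$ is the product over the components.
The character $\chi^D$ of $S^D$ vanishes on the $p$-singular classes
if and only if $s_D$ does not involve $t_p,t_{2p},\ldots$.
The $P$-functions, and also the $Q$-functions, form a basis of
$\Gamma=\Q[t_1,t_3,t_5,\ldots]$.

\begin{thm}\label{mainQ}
The following conditions on a skew diagram $D$ are equivalent.
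\begin{enumerate}
\item[(i)] $s_D\in\Gamma$.
\item[(ii)] $s_D$ is a non-negative linear combination of Schur's $P$-functions.
\item[(iii)] Each connected component of $D$, or its rotation, has the form
$(k,k-1,\ldots,1)/\mu$.
\end{enumerate}
\end{thm}

Theorem \ref{main} rests on a statement about determinants.
Let $D$ be connected.
We identify $\C^{d+1}$ with $V=\C[z]/(z^{d+1})$ by means of the basis $1,z,\ldots,z^d$,
and we regard a polynomial also as the matrix of multiplication by it.
For $e\geq1$ let $\uu_e$ be the space of strictly lower triangular matrices
$\xi=(\xi_{c,r})_{0\leq c,r\leq d}$ with $\xi_{c+e,r+e}=\xi_{c,r}$.
These are the strictly lower triangular matrices commuting with $z^e$.
Then $U_e=1+\uu_e$ is a group of block Toeplitz matrices.
The polynomials in $z^e$ with constant term $1$ form a central subgroup $T_e$ of $U_e$.
Set
$$
\Delta(g)=\det(g_{c,r})_{c\in C,\,r\in R}\quad(g\in U_e).
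$$
For $e=1$ and $g=\sum_j h_jz^j$ this is $s_D$.

\begin{thm}\label{mainT}
Let $D$ be connected and $e\geq2$.
Then $\Delta(bg)=\Delta(g)$ for all $b\in T_e$ and $g\in U_e$
if and only if $D$ is of $e$-core type.
\end{thm}

By Theorems \ref{main} and \ref{mainQ}, the character $\chi^D$ detects
projectivity for $p=2$. The next example shows that it fails to do so for all $p\geq 11$.
We do not know whether it does for $p=3,5,7$.

\begin{exam}\label{exotic}
Let $e\geq10$ and let $D=\la/\mu$ be the connected diagram given by
\begin{align*}
\la&=(e,e,e,e-1,e-3,5,5,4,4,3),\\
\mu&=(e-1,e-2,e-3,e-4,4,4,3,2,1,0).
\end{align*}
We have $d=e+9$ and
\begin{align*}
R&=\{0,2,4,6,8,9,e+2,e+4,e+6,e+8\},\\
C&=\{3,5,6,8,9,e+2,e+5,e+7,e+8,e+9\}.
\end{align*}
Since $0\in R$, $e\notin R$, $2\in N$ and $e+2\notin N$, the diagram is not of $e$-core type.
The partition $\la$ has exactly two rim hooks of size $e$, given by the moves
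$e+2\mapsto 2$ and $e+7\mapsto 7$, with leg lengths $5$ and $4$. Hence
$\partial s_D/\partial t_e=-s_{\alpha/\mu}+s_{\beta/\mu}$, where
\begin{align*}
\alpha&=(e,e,e,e-1,4,4,3,3,2,2),\\
\beta&=(e,e,e-2,e-4,4,4,4,4,4,3).
\end{align*}
Both $\alpha/\mu$ and $\beta/\mu$ have the three components
$$(1),\quad (2,2)/(1),\quad (4,4,4,3)/(3,2,1).$$
So $\partial s_D/\partial t_e=0$.
As $d<2e$, the function $s_D$ involves none of $t_e,t_{2e},\ldots$.
\end{exam}

\section{The Wedge Representation}\label{wedge}

In this section $D=\la/\mu$ is connected, $m=|\mu|$ and $n=|D|$.
For a partition $\nu$ inside the rectangle $(\la_1^\ell)$ put
$$
|\nu\rangle=z^{\nu_1+\ell-1}\wedge z^{\nu_2+\ell-2}\wedge\cdots\wedge z^{\nu_\ell}.
$$
These vectors form a basis of $\bigwedge^\ell V$; let $\langle\nu|$ be the dual basis.
The group $U_e$ acts on $\bigwedge^\ell V$, and $\Delta(g)=\langle\la|g|\mu\rangle$.
We denote by $\pi$ the corresponding action of the Lie algebra $\uu_e$.

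Let $e\geq2$. For $i\in\Z/e\Z$ let $\mathsf{F}_i\in\uu_e$ send $z^y$ to $z^{y+1}$
if $y+1-\ell\equiv i$, and to $0$ otherwise.
Within the rectangle, $\pi(\mathsf{F}_i)$ adds a node of content $i$ modulo $e$
in all possible ways.
The operator $\pi(z^{je})$ adds a rim hook of size $je$ in all possible ways,
with the sign of the Murnaghan--Nakayama rule.

\begin{lem}\label{words}
Suppose that
\begin{equation}\label{word}
\langle\la|\pi(z^{j_1e})\cdots\pi(z^{j_se})\,
\pi(\mathsf{F}_{i_k})\cdots\pi(\mathsf{F}_{i_1})|\mu\rangle=0
\end{equation}
for all $s\geq1$, $k\geq0$, $j_1,\ldots,j_s\geq1$ and $i_1,\ldots,i_k\in\Z/e\Z$.
Then $\Delta$ is $T_e$-invariant.
\end{lem}

\begin{proof}
The $e$-periodic $\Z\times\Z$ matrices with finitely many non-zero diagonals
form the loop algebra of $\mathfrak{gl}_e$.
Its strictly lower triangular part is the direct sum of the span of the
shifts by $je$ $(j\geq1)$ and the subalgebra of $A_{e-1}^{(1)}$ generated by
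the lowering Chevalley generators (\cite[Chapter 7]{kac}).
Restriction to the indices in $[0,d]$ maps this part homomorphically onto $\uu_e$.
So $\uu_e$ is generated by the $\mathsf{F}_i$ and the central elements $z^{je}$.

Consequently $g\in U_e=\exp\uu_e$ acts as a polynomial in the $\pi(\mathsf{F}_i)$
and the $\pi(z^{je})$.
An element $b\in T_e$ acts as a polynomial in the $\pi(z^{je})$ with constant term $1$.
Thus $\Delta(bg)-\Delta(g)$ is a linear combination of the left hand sides of (\ref{word}).
\end{proof}

We now work over $\Z_p$, and write $S^D$ for $\Z_p\otimes S^D$.
We use three standard facts on lattices for a finite group $G$ (\cite[Part III]{ser}).
A lattice $L$ is projective if and only if $\Bbbk\otimes L$ is.
The character of a projective lattice vanishes on $p$-singular elements.
A lattice affording an absolutely irreducible character of degree divisible
by $|G|_p$ is projective.
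We also need the theorem of James and Peel, in the integral form proved by
Kochhar and Wildon.

\begin{prop}[{\cite[Theorem 3.1]{jp}, \cite[\S2.3]{kw}}]\label{JP}
The restriction of $S^\la$ to $\Sy_m\times\Sy_n$ has a chain of submodules
with successive quotients $S^\kappa\boxtimes S^{\la/\kappa}$, where each
partition $\kappa\subset\la$ of $m$ occurs exactly once.
\end{prop}

The quotients are torsion free, and over $\Q_p$ they belong to distinct
irreducible representations of $\Sy_m$.
Hence each member of the chain has the form
\begin{equation}\label{pure}
S^\la\cap\ep(\Q_p\otimes S^\la)
\end{equation}
with $\ep$ a central idempotent of $\Q_p\Sy_m$.

\begin{lem}\label{suff}
If $\la$ is a $p$-core, then $S^{\la/\mu}$ is projective.
\end{lem}

\begin{proof}
Let $\ep$ and $\ep'$, with $\ep\ep'=\ep'$, define by (\ref{pure}) the two members
of the chain whose quotient is $S^\mu\boxtimes S^{\la/\mu}$. The functor
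$$
L\longmapsto \bigl(L\cap\ep(\Q_p\otimes L)\bigr)\big/\bigl(L\cap\ep'(\Q_p\otimes L)\bigr)
$$
on $\Z_p[\Sy_m\times\Sy_n]$-lattices is additive.
It sends $\Z_p\Sy_m\otimes\Z_p\Sy_n$ to a free $\Z_p\Sy_n$-module,
so it sends projective lattices to projective $\Z_p\Sy_n$-modules.
No hook length of $\la$ is divisible by $p$, so $S^\la$ is projective by the hook formula.
Therefore $S^\mu\boxtimes S^{\la/\mu}$ is projective over $\Z_p\Sy_n$, and
so is its summand $S^{\la/\mu}$.
\end{proof}

\begin{prop}\label{nec}
If $S^{\la/\mu}$ is projective, then $\Delta$ is $T_p$-invariant on $U_p$.
\end{prop}

\begin{proof}
We verify (\ref{word}) for $e=p$. We may assume $k+p(j_1+\cdots+j_s)=n$.

The centralizer of $\Sy_m$ in $\Z_p\Sy_{m+n}$ preserves the lattices (\ref{pure}).
Hence it acts on
$$
\mathrm{Hom}_{\Sy_m}(S^\mu,S^\mu\boxtimes S^{\la/\mu})=S^{\la/\mu},
$$
extending the action of $\Sy_n$.
It contains the Jucys--Murphy elements $x_r=\sum_{j<m+r}(j,m+r)$ for $1\leq r\leq k$.
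They commute with each other and with the symmetric group $\Sy'$ on the last $n-k$ letters.
By the branching rule (\cite[Chapter 2]{kl}) we have
$$
\Q_p\otimes S^{\la/\mu}\cong\bigoplus_{\nu}\bigoplus_{\mathsf{T}}\Q_p\otimes S^{\la/\nu}
$$
as $\Sy'$-modules.
Here $\mu\subset\nu\subset\la$ with $|\nu/\mu|=k$, the index $\mathsf{T}$ runs over the standard
tableaux of shape $\nu/\mu$, and $x_r$ acts on the summand $\mathsf{T}$ as the content
of the node occupied by $r$.
Choose integers representing $i_1,\ldots,i_k$. The $p$-adic limit
$$
\ep_{\mathbf{i}}=\lim_{j\to\infty}\prod_{r=1}^k\bigl(1-(x_r-i_r)^{(p-1)p^j}\bigr)
$$
is the projection onto those summands for which the contents are congruent to
$i_1,\ldots,i_k$. Being a limit of endomorphisms of the lattice $S^{\la/\mu}$,
it preserves this lattice.

Thus $\ep_{\mathbf{i}}S^{\la/\mu}$ is a direct summand of the restriction of $S^{\la/\mu}$
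to $\Sy'$, and is projective.
Its character vanishes at an element $\sigma\in\Sy'$ of cycle type $(j_1p,\ldots,j_sp)$.
This character value is
$$
\sum_\nu\chi^{\la/\nu}(\sigma)\,
\langle\nu|\pi(\mathsf{F}_{i_k})\cdots\pi(\mathsf{F}_{i_1})|\mu\rangle,
$$
which equals the left hand side of (\ref{word}) by the Murnaghan--Nakayama rule.
\end{proof}

\section{Generic Vectors}\label{generic}

Let $K$ be a field containing $\C$.
For $S\subset[0,d]$ let $V_S$ be the span of the $z^y$ $(y\in S)$ in $K[z]/(z^{d+1})$,
and let $V_S^\perp$ be the space of row vectors vanishing on $V_S$.
Coordinates are indicated by subscripts.

\begin{Def}
Let $S_1,S_2\subset[0,d]$ contain $0$.
A pair $(F,G)\in V_{S_1}\times V_{S_2}$ is \emph{generic of type $(S_1,S_2)$}
if $F_0G_0\neq0$ and the elements
$$F_y/F_0\quad(y\in S_1\setminus\{0\}),\qquad G_y/G_0\quad(y\in S_2\setminus\{0\})$$
together are algebraically independent over $\C$.
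\end{Def}

For a connected pair $(R,N)$ put
$$
\Delta^-(g)=\det(g_{c,r})_{c\in C\setminus\{d\},\,r\in R\setminus\{0\}},
$$
an empty determinant being $1$.

\begin{lem}\label{pade}
Let $(R,N)$ be connected and let $(F,G)$ be generic of type $(R,N)$.
Then $\Delta^-(G/F)\neq0$. In particular, if $Y\in V_R$ satisfies
$Y_0=0$ and $(G/F)Y\in V_N$, then $Y=0$.
\end{lem}

\begin{proof}
We may assume $F_0=G_0=1$.
For $H=1+h_1z+\cdots$, the determinant $\Delta^-(H)$ depends only on $H$ modulo $z^d$.
By (\ref{overlap}) it is the Schur function of a (possibly empty) skew diagram,
so it is a non-zero polynomial in the $h_j$.
Choose $H$ with complex coefficients and $\Delta^-(H)\neq0$.
Then there is $\bar F\in V_R$ with constant term $1$ such that
$(H\bar F)_c=0$ for $c\in C\setminus\{d\}$.
This means that $H\equiv\bar G/\bar F \pmod{z^d}$ for some $\bar G\in V_N$.
So $\Delta^-(G/F)$, as a polynomial in the coefficients of $F$ and $G$, does not vanish
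at $(\bar F,\bar G)$, and the first assertion follows.
The second holds because $\Delta^-(G/F)$ is the determinant of the linear system
$((G/F)Y)_c=0$ $(c\in C\setminus\{d\})$ for $Y$.
\end{proof}

\begin{lem}\label{rigid}
Let $k\geq1$, and let $S_1,S_2\subset[0,k]$ contain $0$ and satisfy
$\sharp S_1+\sharp S_2\leq k+1$.
Let $(F,G)$ be generic of type $(S_1,S_2)$.
If $\tau\in K[z]/(z^{k+1})$ satisfies $\tau_0=0$, $\tau F\in V_{S_1}$ and $\tau G\in V_{S_2}$,
then $\tau_1=0$.
\end{lem}

\begin{proof}
The height of $(S_1,S_2)$ is $1$ at $0$, is at most $0$ at $k$, and falls by
at most $1$ at each step. Let $k_0\geq1$ be its first zero.
The intersections of $S_1$ and $S_2$ with $[0,k_0]$ form a connected pair.
Lemma \ref{pade}, applied modulo $z^{k_0+1}$ to $Y=\tau F$, gives
$\tau\equiv0\pmod{z^{k_0+1}}$.
\end{proof}

From now on $(R,N)$ is connected, $e\geq1$, $K$ is the field of rational functions
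on the affine space $U_e$, and $g$ is the matrix of coordinate functions.
Since $U_1\subset U_e$, Lemma \ref{pade} gives $\Delta^-(g)\neq0$.
So there are unique $f\in V_R$ and $\varphi\in V_N^\perp$ such that
\begin{align*}
f_0&=1,& (gf)_c&=0\quad(c\in C\setminus\{d\}),\\
\varphi_d&=1,& (\varphi g)_r&=0\quad(r\in R\setminus\{0\}).
\end{align*}
By Cramer's rule,
$$
q:=\varphi gf=(gf)_d=(\varphi g)_0=\pm\Delta(g)/\Delta^-(g).
$$
Let $\iota$ be the row vector $(1,0,\ldots,0)$, and put
$$
u=gf-qz^d\in V_N,\qquad \psi=\varphi g-q\iota\in V_R^\perp.
$$
Note that $u_0=\psi_d=1$.

\begin{lem}\label{indep}
The elements $f_y$ $(y\in R\setminus\{0\})$ and $u_y$ $(y\in N\setminus\{0\})$ together are
algebraically independent over $\C$.
The same holds for $\varphi_y$ $(y\notin N,\ y<d)$ and $\psi_y$ $(y\notin R,\ y<d)$.
\end{lem}

\begin{proof}
The coordinates of $f$ and $u$ are regular functions on $\{\Delta^-\neq0\}$.
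Take a generic pair $(F,G)$ of type $(R,N)$ with $F_0=G_0=1$.
By Lemma \ref{pade} we may specialize $g$ to $G/F$, and then $(f,u)$ becomes $(F,G)$.
This proves the first assertion.

The reflection $(g_{c,r})\mapsto(g_{d-r,d-c})$ preserves $U_e$.
The vectors $\varphi$ and $\psi$, read backwards, are the vectors $f$ and $u$
for the reflected matrix and the pair $(N^\vee,R^\vee)$.
So the second assertion follows from the first.
\end{proof}

For every derivation $\delta$ of $K$ over $\C$ we have
\begin{equation}\label{dq}
\delta q=\varphi(\delta g)f.
\end{equation}
Indeed, $\delta f$ is supported on $R\setminus\{0\}$, where $\varphi g$ vanishes,
and $\delta\varphi$ is supported on $C\setminus\{d\}$, where $gf$ vanishes.

\section{The Central Subgroup}\label{central}

For a positive multiple $j$ of $e$, let $\partial_j$ be the derivation of $K$ with
$\partial_jg=z^jg$.
For $\xi\in\uu_e$, let $\delta_\xi$ be the derivation with $\delta_\xi g=\xi$.

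\begin{lem}\label{orth}
Let $e'$ be a positive multiple of $e$, and suppose that $\Delta$ is $T_{e'}$-invariant on $U_e$.
Then $\partial_{je'}q=0$ for $j\geq1$, and
\begin{equation}\label{orthog}
\psi z^{je'}f=\varphi z^{je'}u=0\quad(j\geq0).
\end{equation}
\end{lem}

\begin{proof}
Let $E\in\uu_e$ be the matrix unit at the position $(d,0)$.
We have $\Delta(g+E)-\Delta(g)=\pm\Delta^-(g)$, and $bE=E$ for $b\in T_{e'}$.
Hence $\Delta^-$ and $q$ are $T_{e'}$-invariant, so that $\partial_{je'}q=0$.
By (\ref{dq}) we get $\varphi z^{je'}gf=0$ for $j\geq1$.
Since $z^{je'}$ commutes with $g$, while $z^{je'}z^d=0$ and $\iota z^{je'}=0$,
this is (\ref{orthog}) for $j\geq 1$.
For $j=0$ the supports are disjoint.
\end{proof}

\begin{prop}\label{theta}
Suppose that $\Delta$ is $T_e$-invariant on $U_e$.
Then there are polynomials $\theta,\eta$ in $z^e$ over $K$, without constant term,
such that $\eta-\theta=z^e$ and
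$$
\theta f\in V_R,\quad \psi\theta\in V_R^\perp,\qquad
\eta u\in V_N,\quad \varphi\eta\in V_N^\perp.
$$
\end{prop}

\begin{proof}
Write $\partial=\partial_e$. By applying both sides to $g$ one checks that
$\delta_\xi\partial-\partial\delta_\xi=\delta_{z^e\xi}$.
We apply this identity to $q$. Using $\partial q=0$ and (\ref{dq}), we obtain
\begin{equation}\label{flow}
\partial(\varphi\xi f)+\varphi z^e\xi f=0\quad(\xi\in\uu_e).
\end{equation}
Consider the following units of $K[z]/(z^{d+1})$:
$$
A=\sum_{j\geq0}\varphi_{d-je}z^{je},\qquad B=\sum_{j\geq0}f_{je}z^{je}.
$$
Put $\eta=-A^{-1}\partial A$ and $\theta=\eta-z^e$.

First let $0\leq y<d$, and let $\xi\in\uu_e$ have the entry $1$ at the positions
$(d-je,y-je)$ $(j\geq0)$ and $0$ elsewhere.
Then $\varphi\xi v=(Av)_y$ for every vector $v$.
So (\ref{flow}) says that $\partial(Af)+z^eAf\equiv0\pmod{z^d}$.
Together with $\partial(gf)=z^egf+g\,\partial f$, this gives
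\begin{equation}\label{col}
\partial f\equiv\theta f,\qquad \partial u\equiv\eta u\pmod{z^d}.
\end{equation}
Collecting the exponents divisible by $e$, we also find $\partial B\equiv\theta B\pmod{z^d}$.

Next let $0<y\leq d$, and let $\xi$ have the entry $1$ at the positions
$(y+je,je)$ $(j\geq0)$ and $0$ elsewhere.
Then $w\xi f=(wB)_y$ for every row vector $w$.
So (\ref{flow}) says that $\partial(\varphi B)+\varphi z^eB\equiv0\pmod{K\iota}$.
Since $\varphi z^d=\iota$, we may replace $\partial B$ by $\theta B$ here.
The line $K\iota$ is stable under right multiplication by lower triangular matrices.
Hence, using also $\partial(\varphi g)=(\partial\varphi)g+\varphi z^eg$, we get
\begin{equation}\label{row}
\partial\varphi\equiv-\varphi\eta,\qquad \partial\psi\equiv-\psi\theta\pmod{K\iota}.
\end{equation}

As $\partial f\in V_R$, (\ref{col}) shows that $\theta f\in V_R+\gamma z^d$ for some $\gamma\in K$.
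Applying $\psi$ and using (\ref{orthog}), we find $\gamma=\psi\theta f=0$.
The other three assertions follow in the same way from (\ref{col}) and (\ref{row}),
by pairing $\psi\theta$ with $f$, $\eta u$ with $\varphi$, and $\varphi\eta$ with $u$.
\end{proof}

\section{Proof of the Main Theorems}\label{proof}

\subsection{Proof of Theorem \ref{mainT}}
If $R$ is $e$-closed, then $b\in T_e$ acts unipotently on the span of the $z^r$ $(r\in R)$.
So $b|\mu\rangle=|\mu\rangle$ and $\Delta(bg)=\Delta(gb)=\Delta(g)$.
If $N$ is $e$-closed, then $b$ acts unipotently on the quotient of $V$ by the span of
the $z^y$ $(y\in N)$. So $\langle\la|b=\langle\la|$, with the same conclusion.

Conversely, let $\Delta$ be $T_e$-invariant.
We may assume $e\leq d$, since otherwise every subset of $[0,d]$ is $e$-closed.
In Proposition \ref{theta} we have $\eta-\theta=z^e$, so $z^e$ has a non-zero
coefficient in $\theta$ or in $\eta$. Accordingly we put
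$$
(S,v,w,\tau(z^e))=(R,f,\psi,\theta)\quad\text{or}\quad(N,u,\varphi,\eta).
$$
Then $\tau_0=0$ and $\tau_1\neq0$. The vectors $v$ and $\tau(z^e)v$ lie in $V_S$,
the row vectors $w$ and $w\tau(z^e)$ lie in $V_S^\perp$, and $wz^{je}v=0$ for all $j\geq 0$.
We claim that $S$ is $e$-closed.

Consider the runners, that is, the residue classes modulo $e$ in $[0,d]$,
which meet both $S$ and its complement.
On such a runner let $\alpha$ be the least element of $S$ and $\beta$ the greatest
element outside $S$, and call $(\beta-\alpha)/e$ the \textit{span} of the runner.
Suppose that $S$ is not $e$-closed. Then the largest span $k$ is positive, and
$$
0=wz^{ke}v=\sum_y w_{y+ke}v_y=\sum w_\beta v_\alpha,
$$
where the last sum runs over the runners of span $k$.
Each of its terms is non-zero by Lemma \ref{indep}.
So there are at least two runners of span $k$.
(For the set $R$ of Example \ref{running} they are the first two, with $k=2$.)

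Let $\alpha_i,\beta_i$ $(i=1,2)$ belong to two such runners. Put
\begin{gather*}
S_i=\{j\in[0,k]\;|\;\alpha_i+je\in S\},\\
X^{(i)}=\sum_{j=0}^kv_{\alpha_i+je}z^j,\qquad
Y^{(i)}=\sum_{j=0}^kw_{\beta_i-je}z^j.
\end{gather*}
We work in $K[z]/(z^{k+1})$ and form $S_i^\vee$ inside $[0,k]$.
By Lemma \ref{indep}, $(X^{(1)},X^{(2)})$ is generic of type $(S_1,S_2)$ and
$(Y^{(1)},Y^{(2)})$ is generic of type $(S_1^\vee,S_2^\vee)$.
On the $i$-th runner, $v_y=0$ for $y<\alpha_i$ and $w_y=0$ for $y>\beta_i$.
Hence the coefficients of $\tau X^{(i)}$ and $\tau Y^{(i)}$ are coordinates of
$\tau(z^e)v$ and $w\tau(z^e)$, and we have
$$
\tau X^{(i)}\in V_{S_i},\qquad \tau Y^{(i)}\in V_{S_i^\vee}\quad(i=1,2).
$$
Now $\sharp S_i+\sharp S_i^\vee=k+1$. So one of the numbers
$\sharp S_1+\sharp S_2$ and $\sharp S_1^\vee+\sharp S_2^\vee$ is at most $k+1$.
Lemma \ref{rigid} gives $\tau_1=0$, a contradiction. \qed

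\subsection{Proof of Theorem \ref{main}}
Polytabloids depend only on the division of the nodes into rows and columns.
Hence $S^{D^*}\cong S^D$, and $S^D$ is induced from the outer tensor product of
the Specht modules of the components of $D$.
An induced module is projective if and only if the module it is induced from is,
and an outer tensor product of non-zero modules is projective if and only if each factor is.
So we may assume that $D$ is connected.
If $D$ is of $p$-core type, Lemma \ref{suff} applies to $D$ or to $D^*$.
The converse follows from Proposition \ref{nec} and Theorem \ref{mainT}. \qed

\subsection{Proof of Theorem \ref{mainQ}}
For a staircase $\la$, the function $s_{\la/\mu}$ is a non-negative combination of
$P$-functions (\cite[Theorem 4.10]{as}, \cite{dew}).
So is a product of $P$-functions (\cite{ste}).
Since $s_{D^*}=s_D$, we see that (iii) implies (ii). Clearly (ii) implies (i).

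Condition (iii) says that $D$ is of $2$-core type.
We deduce it from (i) by induction on the number of nodes.
A factor of a non-zero element of $\Gamma$ lies in $\Gamma$, so we may assume
that $D$ is connected. We may also assume $d\geq2$.
The involution $s_\nu\mapsto s_{\nu'}$ fixes $\Gamma$ pointwise, so
$(D')^*$ satisfies (i) as well. Thus we are free to exchange $R$ and $N$.
There are four steps.

\medskip
\underline{Step 1}: We apply Sections \ref{generic} and \ref{central} with $e=1$.
Here $g=\sum h_jz^j$ and $\Delta=s_D$, and (i) implies that $\Delta$ is $T_2$-invariant. Put
$$
\Phi=\sum_y\varphi_{d-y}z^y\in V_{N^\vee},\qquad
\Psi=\sum_y\psi_{d-y}z^y\in V_{R^\vee}.
$$
Then $u\equiv gf$ and $\Psi\equiv g\Phi$ modulo $z^d$, so $f\Psi\equiv u\Phi\pmod{z^d}$.
The coefficients of $z^d$ in these two products are $\psi f=0$ and $\varphi u=0$.
Hence
\begin{equation}\label{omega}
\omega:=f\Psi=u\Phi,\qquad\omega_0=1.
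\end{equation}
Lemma \ref{orth} with $e'=2$ gives $\omega_{d-2j}=\psi z^{2j}f=0$ for $j\geq0$.
Therefore $d=2k+1$ with $k\geq1$, and $\omega$ is a polynomial in $z^2$.

\medskip
\underline{Step 2}: We use the induction hypothesis. Put
$$
P_R=\{y\in R\;|\;a(y)=1\}\cup\{d\},\qquad
P_N=\{y\in N\;|\;a(y)=1\}\cup\{d\}.
$$
Both sets contain $0$. If $y>0$ lies in $R\cap N$, then $a(y)\geq2$.
So an element of $P_R$ other than $0$ and $d$ lies in $R\setminus N$, and
$P_R\cap P_N=\{0,d\}$.

Delete the first node of each row of $D$, an operation also used in \cite{rsw}.
By the Pieri rule, the Schur function of the resulting diagram is obtained from $s_D$
by skewing with $s_{(1^\ell)}$.
Skewing is a differential operator with constant coefficients, so this function lies in $\Gamma$.
The deletion replaces $R$ by $R+1$, so it lowers $a(y)$ by $1$ exactly for $y\in R$.
The zeros of the new height are therefore the elements of $P_R$.
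Thus two successive elements $y<y'$ of $P_R$ with $y'\geq y+2$ give a connected
component. Its pair, placed on the interval $[y+1,y']$, is
$$
\bigl((R\cap[y,y'-1])+1,\ N\cap[y+1,y']\bigr).
$$
By induction one of these two sets is $2$-closed.
It contains $y+1$ but not $y'$, so it contains all elements of the interval having the
parity of $y+1$, and none having the parity of $y'$.
We conclude that $y'-y$ is even and that one of the following holds:
\begin{enumerate}
\item[(a)] $R\cap[y,y'-1]=\{y,y+2,\ldots,y'-2\}$,
\item[(b)] $N\cap[y+1,y']=\{y+1,y+3,\ldots,y'-1\}$.
\end{enumerate}
The same is true with $R$ and $N$ exchanged.

The set $P_R$ cannot contain two consecutive integers of $[1,d-1]$.
Indeed, both would lie in $R\setminus N$ and strictly between two successive elements
of $P_N$, which contradicts the exchanged forms of both (a) and (b).
So all gaps of $P_R$ are even, except possibly for gaps of length $1$ at the two ends.
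Since $d$ is odd, $P_R$ contains exactly one of $1$ and $d-1$.
The same holds for $P_N$, which must contain the other one.
Exchanging $R$ and $N$ if necessary, we assume $1\in P_R$.
Then all non-zero elements of $P_R$ are odd.

It follows that
\begin{equation}\label{two}
2\in N.
\end{equation}
For otherwise $a(1)=1$ and $a(2)\geq1$ would force $2\in R$ and $a(2)=1$, that is, $2\in P_R$.

\medskip
\underline{Step 3}: We show that the two runners
$$
R^{(i)}=\{j\in[0,k]\;|\;2j+i\in R\}\quad(i=0,1)
$$
form a connected pair. For odd $x\in[1,d]$, the height of this pair at $(x-1)/2$ is
$$
\tilde a(x)=\sharp(R\cap[0,x])-(x+1)/2.
$$
We have $\tilde a(1)=1$.
Let $y<y'$ be successive non-zero elements of $P_R$ with $\tilde a(y)=1$,
and let $x$ be odd with $y<x\leq y'$.
In case (a), $R\cap[y+1,x]$ consists of the odd numbers of this interval other than $d$.
So $\tilde a(x)=1$ if $x<d$, and $\tilde a(x)=0$ if $x=d$.
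In case (b), $\sharp(N\cap[y+1,x])=(x-y)/2$, and the definition of $a$ gives
$$
\sharp(R\cap[y+1,x])=(x-y)/2+a(x)-1.
$$
So $\tilde a(x)=a(x)$.
In both cases $\tilde a(y')=1$ if $y'<d$, and we can pass to the next gap.
Hence $\tilde a(x)\geq1$ for $x<d$ and $\tilde a(d)=0$, as required.
In particular $\sharp R=k+1$, and so $\sharp N=k+1$.

\medskip
\underline{Step 4}: We separate even and odd exponents:
$$
f=f^{(0)}(z^2)+zf^{(1)}(z^2),\qquad \Psi=\Psi^{(0)}(z^2)+z\Psi^{(1)}(z^2).
$$
Since $\omega=f\Psi$ is even, we have in $K[z]/(z^{k+1})$ the relation
$$
\Psi^{(1)}=-\bigl(f^{(1)}/f^{(0)}\bigr)\Psi^{(0)}.
$$
By Lemma \ref{indep}, $(\Psi^{(0)},\Psi^{(1)})$ is generic of type
$((R^{(1)})^\vee,(R^{(0)})^\vee)$, and this pair is connected by Step 3.
Lemma \ref{pade} now shows that $\Psi^{(0)}$ is the only solution $Y$ of the linear conditions
$$
Y\in V_{(R^{(1)})^\vee},\qquad Y_0=1,\qquad
\bigl(f^{(1)}/f^{(0)}\bigr)Y\in V_{(R^{(0)})^\vee}.
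$$
These conditions are defined over the field $K_0$ generated over $\C$ by the coordinates of $f$.
Hence $\Psi$ and $\omega$ have their coefficients in $K_0$.
By Lemma \ref{indep}, the $u_y$ $(y\in N\setminus\{0\})$ are algebraically independent over $K_0$.

Suppose that $N$ contains an odd number $d-2j$.
By (\ref{omega}),
$$
0=\varphi_{d-2j}=\Phi_{2j}=\Bigl(\omega\sum_{i\geq0}(1-u)^i\Bigr)_{2j}.
$$
The right hand side is a polynomial in the $u_y$ over $K_0$, and $u_2$ is one of its
variables by (\ref{two}).
The coefficient of $u_2^{\,j}$ in it is $(-1)^j\omega_0\neq0$, a contradiction.
So $N$ consists of even numbers. As $\sharp N=k+1$, we get $N=\{0,2,\ldots,2k\}$,
which is $2$-closed. \qed

\end{document}
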